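# A Short Existence Proof for Pacing Equilibria in Auction Markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Advertising platforms enforce budgets by scaling down each buyer's bids with a pacing multiplier. Conitzer, Kroer, Sodomka and Stier-Moses proved that a market of second price auctions always has a *pacing equilibrium*, in which nobody overspends and only buyers who exhaust their budgets are paced. Earlier proofs either approximate the market and then remove the approximation, or solve optimization problems inside a fixed point construction. We prove the theorem, in full generality, by applying Brouwer's theorem to one closed-form map on a box. The coordinates are chosen so that the budget conditions hold at every point of the box, and the fixed point equation supplies the rules of the auction. We also show that every pacing equilibrium arises in this way.

## 1. Introduction

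An internet advertiser typically takes part in many auctions and pays for all of them out of one budget. To keep her within that budget, the platform multiplies her bids by a common factor between 0 and 1. The right factor depends on the bids of her competitors, who are being paced too. Conitzer et al. (2022a) formalized a mutually consistent choice of factors as a *pacing equilibrium*, and their main theorem states that one always exists.

The obstacle to proving this is that spending jumps at ties, and equilibria may require ties. Suppose that a single divisible good is worth \$4 to a buyer with a budget of \$1, and \$2 to a buyer with no budget limit. With a multiplier above 1/2, the first buyer wins the good and owes \$2, which she cannot afford. With a multiplier below 1/2, she spends nothing and is paced for no reason. In equilibrium she must tie with her competitor and receive exactly half of the good. An existence proof therefore has to find the multipliers and the division of tied goods together.

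We do so with one set of variables, the *unpaced spends*, which record what each buyer pays for each good divided by her multiplier. The proof rests on two observations. First, a buyer's unpaced spends determine her multiplier: it is the factor that brings their total within her budget. Budget feasibility and the absence of unnecessary pacing then hold automatically. Second, the auction can be described by a continuous rule. Each buyer pays the part of the price that the others leave unpaid, less the amount by which she is outbid. When all buyers follow this rule at once, the price is paid exactly, and only highest bidders contribute.

Together, these observations give a continuous map from a box to itself whose fixed points are pacing equilibria. The argument needs no smoothing, limit, set-valued map or optimization subproblem, and Brouwer's theorem is the only outside result it uses.

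**Presentation of results.** Section 2 compares our argument with earlier ones and credits the ideas on which it draws. Section 3 recalls the model. Section 4 proves existence and then shows that the construction captures all equilibria. Section 5 concludes.

## 2. Related work

Conitzer et al. (2022a) prove the theorem through a family of smoothed games. They share each good among nearly highest bids, and add a reserve bid, an artificial good and a penalty for overspending. After checking that utilities are continuous and quasiconcave, they apply the Debreu–Glicksberg–Fan theorem and verify that a limit of the resulting equilibria is a pacing equilibrium. Smoothing is also the route taken in related models by Dütting et al. (2026) and Afiouni and Kroer (2026).

Chen et al. (2024) obtain an approximate equilibrium from Sperner's lemma, and make it exact by rounding and linear programming. They also show that finding an equilibrium is PPAD-hard, so one should expect a fixed point principle to appear in any proof.

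Filos-Ratsikas et al. (2024, Section 7.1) give the simplest earlier proof known to us, and the one nearest to ours. They obtain an exact equilibrium as a fixed point of a piecewise-linear circuit, in which optimization problems are solved by their *linear-OPT-gate*. A reader interested only in existence could replace the gates by solution correspondences and appeal to Kakutani's theorem. Hansen et al. (2026) use the circuit approach for generalized second price auctions. They compute the allocation with auxiliary gates, and update each multiplier by adding the unspent budget and truncating to $[0,1]$.

Our proof removes both components of such a construction. Ties are divided by an arithmetic formula, so there is no gate to construct and no correspondence whose properties must be checked. The multipliers are not variables of the fixed point problem, so there is no update rule for them and no boundary case at a zero multiplier. The work of Chen et al. and of Filos-Ratsikas et al. also yields PPAD membership and rational equilibria, which we do not address.

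Several of our ingredients have precedents. Spends replace allocated fractions in the mixed-integer program of Conitzer et al. (2022a), and also in Filos-Ratsikas et al. (2024). A multiplier given by a truncated ratio of budget to value appears in first price pacing and in Fisher market dynamics (Conitzer et al. 2022b, Gao et al. 2021). Writing a complementarity condition as a fixed point equation with a positive part is classical (Eaves 1971), as is absorbing such a condition into a change of variables (Robinson 1992). Our contribution is the map in Definition 2, which combines these devices for second price auctions.

## 3. Pacing Games for Auction Markets

A *pacing game* has $n\ge 1$ buyers and $m$ divisible goods. Buyer $i$ has a valuation $v_{ij}\in[0,\infty)$ for good $j$ and a budget $B_i\in(0,\infty]$. Given a multiplier $\alpha_i\in[0,1]$, she bids $\alpha_i v_{ij}$ on good $j$. We make no further assumptions. In particular, valuations may be zero and budgets may be infinite.

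For a vector of multipliers $\alpha$, let $h_j$ be the highest bid on good $j$, and let $p_j$ be the second-highest bid, counted with multiplicity:

$$
h_j=\max_i \alpha_i v_{ij},\qquad p_j=\max_{i\ne k}\,\min\{\alpha_i v_{ij},\,\alpha_k v_{kj}\}.
$$

If $n=1$, we set $p_j=0$. Both quantities are continuous in $\alpha$, and $0\le p_j\le h_j$. Whenever $i$ is a highest bidder on $j$, the price $p_j$ is the highest bid among the other buyers, as the second price rule requires.

**Definition 1 (Pacing equilibrium; Conitzer et al. 2022a).** Multipliers $\alpha_i\in[0,1]$ and fractions $x_{ij}\in[0,1]$ form a *pacing equilibrium* if the following conditions hold.

- **(a)** Each good $j$ satisfies $\sum_i x_{ij}\le 1$, with equality if some buyer values it positively. Moreover, $x_{ij}>0$ only if $\alpha_i v_{ij}=h_j$.
- **(b)** Goods are sold at the second price, so the spend of buyer $i$ on good $j$ is $s_{ij}=p_jx_{ij}$.
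- **(c)** Each buyer $i$ satisfies $\sum_j s_{ij}\le B_i$, with equality if $\alpha_i<1$.

The last clause of (c) is known as *no unnecessary pacing*.

## 4. Equilibrium Analysis

We first prove existence, and then check that our construction does not miss any equilibrium.

### 4.1. Equilibrium Existence

**Theorem 1 (Conitzer et al. 2022a).** *Every pacing game has a pacing equilibrium.*

We use the theorem of Brouwer (1911): *a continuous map from a nonempty compact convex subset of a Euclidean space to itself has a fixed point.* We apply it to the following map, whose coordinates $t_{ij}$ are the unpaced spends.

**Definition 2 (Spend map).** Let $T=\prod_{i,j}[0,v_{ij}]$. For $t\in T$, write $t_i=\sum_j t_{ij}$ and define multipliers and spends by

$$
\alpha_i=\frac{1}{\max\{1,\;t_i/B_i\}},\qquad s_{ij}=\alpha_i t_{ij}, \tag{1}
$$

where $t_i/\infty=0$. With $h_j$ and $p_j$ computed from these multipliers, let $d_{ij}=h_j-\alpha_i v_{ij}\ge 0$ be the amount by which buyer $i$ is outbid on good $j$. The *spend map* $F$ is given by

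$$
F_{ij}(t)=\frac{1}{\alpha_i}\,\max\Big\{0,\;\;p_j-\sum_{k\ne i}s_{kj}-d_{ij}\Big\}. \tag{2}
$$

*Proof of Theorem 1.* We verify three claims.

- **The map has a fixed point.** Each $\alpha_i$ is continuous in $t$ and lies in $(0,1]$, so $F$ is continuous. The maximum in (2) lies between $0$ and $h_j-d_{ij}=\alpha_i v_{ij}$, because $p_j\le h_j$ and spends are nonnegative. Hence $F$ maps $T$ into $T$, and Brouwer's theorem gives a point $t$ with $F(t)=t$. At this point, for all $i$ and $j$,

$$
s_{ij}=\max\Big\{0,\;\;p_j-\sum_{k\ne i}s_{kj}-d_{ij}\Big\}. \tag{3}
$$

- **Each price is paid exactly, and only by highest bidders.** Fix $j$ and let $S_j=\sum_k s_{kj}$. For a highest bidder $i$ we have $d_{ij}=0$, so (3) gives $S_j\ge p_j$. For any buyer $i$ with $s_{ij}>0$, (3) gives $S_j=p_j-d_{ij}$, which forces $d_{ij}=0$ and $S_j=p_j$. If there is no such buyer, then $0=S_j\ge p_j\ge 0$, and again $S_j=p_j$.

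- **Budgets hold, with no unnecessary pacing.** By (1), $\sum_j s_{ij}=\alpha_i t_i=\min\{t_i,B_i\}$. This is at most $B_i$, and it equals $B_i$ when $\alpha_i<1$.

Now set $x_{ij}=s_{ij}/p_j$ if $p_j>0$, and give all of good $j$ to one of its highest bidders if $p_j=0$. By the second claim, every good is fully allocated to highest bidders and $s_{ij}=p_jx_{ij}$, which gives (a) and (b). The third claim is (c). ∎

### 4.2. Equilibria as Fixed Points

Nothing in this subsection is needed for Theorem 1. We start by returning to the market from the introduction, to see how the map divides a tied good.

**Example 1 (A tie divided by the spend map).** Let $v_{11}=4$, $B_1=1$, $v_{21}=2$ and $B_2=\infty$, and take $(t_{11},t_{21})=(2,1)$. Then (1) gives $\alpha=(1/2,1)$ and $s_{11}=s_{21}=1$. Both bids equal $2$, so $p_1=2$ and $d_{11}=d_{21}=0$. Therefore $F_{11}(t)=2(2-1)=2$ and $F_{21}(t)=2-1=1$. The point is fixed, and each buyer receives half of the good.

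A game can have several equilibria (Conitzer et al. 2022a). Each of them appears as a fixed point.

**Proposition 1.** *Formula (1) is a bijection from the fixed points of $F$ to the pairs $(\alpha,s)$ of multipliers and spends that occur in pacing equilibria.*

*Proof.* The proof of Theorem 1 shows that every fixed point gives such a pair. The pair determines the fixed point, since $t_{ij}=s_{ij}/\alpha_i$.

Conversely, take a pacing equilibrium. By (a) and (b), $s_{ij}\le\alpha_i v_{ij}$. A buyer with $\alpha_i=0$ would thus spend nothing, contrary to (c). Hence $t_{ij}=s_{ij}/\alpha_i$ defines a point of $T$. By (c), $t_i\le B_i$ if $\alpha_i=1$, and $t_i=B_i/\alpha_i$ if $\alpha_i<1$. In both cases (1) returns the given multipliers and spends.

Next, $\sum_k s_{kj}=p_j$ for every $j$, because a good with a positive price is fully allocated. The right side of (3) is therefore $\max\{0,s_{ij}-d_{ij}\}$. This equals $s_{ij}$, since $s_{ij}>0$ implies $d_{ij}=0$. Hence $F(t)=t$. ∎

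## 5. Conclusion

We proved that pacing equilibria exist by applying Brouwer's theorem to an explicit map on a box (Definition 2 and Theorem 1), and showed that its fixed points describe all equilibria (Proposition 1). Formula (1) enforces the conditions on each buyer, and formula (2) enforces the conditions on each good.

The proof uses the fact that all winners of a good pay the same unit price. In multiple-slot auctions, the order chosen among tied buyers affects the price each one pays. Is there an equally simple closed-form map for that setting? It would also be useful to know in which markets a damped iteration of the spend map converges.
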